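\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\def\Proof{\medskip\noindent{\it Proof --- \ }}
\def\QED{\hfill\nobreak$\Box$\par\medbreak}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\blk}[5]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}_{\![#5]}}
\newcommand{\wt}{\widetilde}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{1in}
\begin{center}
{\LARGE Drinfel'd Twists and the $F$-basis: a Short Proof}\\[0.8in]
{\bf Abstract}
\end{center}
\begin{quote}
We give a short proof of the theorem of Maillet and Sanchez de Santos on the
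factorizing $F$-matrices of the inhomogeneous $XXX$ and $XXZ$ spin-$\frac12$
chains and on the monodromy matrix in the $F$-basis. The twisted monodromy matrix
does not depend on the order of the sites, so any site can be placed first. The
$F$-matrix is block lower triangular in the first site, so its action on the upper
right block of an operator is known without computation. These two observations
determine the twisted operators $D$, $C$ and $B$, for both chains at once. The
argument needs no commutation relation between these operators, no quantum group
symmetry and no formula for $F^{-1}$. We also recover that formula, the twisted
operator $A$, the diagonalization of the generating matrix of scalar products, and
the difference equations for the partial $F$-matrices.
\end{quote}
\vfill
\end{titlepage}

\section{Introduction}

The Algebraic Bethe Ansatz \cite{FST,KBI} for the Heisenberg spin-$\frac12$ chains
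starts from the matrix
\begin{equation}
R(\lambda,\mu)=\begin{pmatrix}1&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&1\end{pmatrix},\qquad
b(\lambda,\mu)=\frac{\varphi(\lambda-\mu)}{\varphi(\lambda-\mu+\eta)},\quad
c(\lambda,\mu)=\frac{\varphi(\eta)}{\varphi(\lambda-\mu+\eta)},
\label{R}
\end{equation}
where $\varphi(x)=x$ for the $XXX$ chain and $\varphi(x)=\sinh x$ for the $XXZ$
chain. Attach to each site $i=1,\dots,N$ a space $V_i=\mathbb C^2$ and a parameter
$\xi_i$, and write $R_{ij}=R_{ij}(\xi_i,\xi_j)$. These matrices obey the Yang-Baxter
and unitarity relations
\begin{equation}
R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij},\qquad R_{ji}R_{ij}=1 .
\label{YB}
\end{equation}
With an auxiliary space $V_0$ carrying the parameter $\lambda$, the monodromy matrix is
\[
T(\lambda)=R_{0N}\cdots R_{01}=\blk{A(\lambda)}{B(\lambda)}{C(\lambda)}{D(\lambda)}{0}.
\]
Each entry is a sum of exponentially many products of local operators, and depends on
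the order of the sites. Guided by Drinfel'd's theory of twists \cite{Dr}, Maillet and
Sanchez de Santos \cite{MS} found a change of basis which removes this dependence and
reduces $B$ and $C$ to sums of $N$ terms. Their $F$-matrix is defined by
\begin{equation}
F_N=1,\qquad
F_{i\dots N}=F_{i+1\dots N}\,\bigl(e_i^{(11)}+e_i^{(22)}R_{iN}\cdots R_{i\,i+1}\bigr),
\label{MSdef}
\end{equation}
and likewise for any other order of the sites; the $e^{(kl)}$ are the matrix units.

We put $F=F_{1\dots N}$ and $\wt X=FXF^{-1}$, and abbreviate
\[
b_{ij}=b(\xi_i,\xi_j),\qquad b_i=b(\lambda,\xi_i),\qquad c_i=c(\lambda,\xi_i).
\]
The basis vector whose down spins form the set $I$ is $\ket I$, and $t$ denotes
transposition in all sites. Identities in $\lambda$ are identities of meromorphic
functions. Throughout we assume, as in \cite{MS}, that
\begin{equation}
\varphi(\xi_i-\xi_j)\neq0,\qquad \varphi(\xi_i-\xi_j+\eta)\ne0\qquad(i\ne j).
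\label{H}
\end{equation}
Thus every $R_{ij}$ is finite and invertible, and $b_{ij}\neq0$. Our aim is a short
proof of the following result.

\begin{theo}[\cite{MS}; see \cite{KMT} for (v) in the $XXZ$ case]\label{main}
For both chains the following hold.
\begin{itemize}
\item[(i)] $F$ is lower triangular and invertible, and
$F_{\sigma(1)\dots\sigma(N)}R^\sigma_{1\dots N}=F_{1\dots N}$ for all $\sigma\in S_N$.
Here $R^\sigma_{1\dots N}$ is the product of $R$-matrices associated to $\sigma$.
\item[(ii)] $\wt D(\lambda)=\bigotimes_j\diag(b_j,1)_{[j]}$.
\item[(iii)] Let $\cT$ be the monodromy matrix of any model with $R$-matrix (\ref{R})
and a pseudo-vacuum $\ket0$, with vacuum eigenvalues $a$ and $d$. Then
\[
\bra0\cT_1(\xi_1)\cdots\cT_N(\xi_N)\ket0
=F^{-1}\Bigl(\bigotimes_j\diag\bigl(a(\xi_j),d(\xi_j)\bigr)_{[j]}\Bigr)F .
\]
\item[(iv)] $F^{-1}=F^{\,t}_{N\dots1}\,\Delta$, where
$\Delta\ket I=\prod_{i\in I,\,j\notin I}b_{ij}^{-1}\,\ket I$.
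\item[(v)] The twisted creation and annihilation operators are
\begin{align}
\wt B(\lambda)&=\sum_i c_i\,\sigma_i^-\bigotimes_{j\ne i}\diag\bigl(b_j,\ b_{ji}^{-1}\bigr)_{[j]},
\label{B}\\
\wt C(\lambda)&=\sum_i c_i\,\sigma_i^+\bigotimes_{j\ne i}\diag\bigl(b_j\,b_{ij}^{-1},\ 1\bigr)_{[j]}.
\label{C}
\end{align}
\end{itemize}
\end{theo}

Several proofs are known. In \cite{MS}, part (i) is derived from a cocycle relation and
four further identities for partial $F$-matrices; a diagrammatic version is given in
\cite{MW1}. Parts (ii) and (iv) are then proved by induction and used to find the twisted
total spin, from which (v) follows for the $XXX$ chain by $sl_2$ invariance. Albert, Boos,
Flume and Ruhlig \cite{ABFR} wrote $F$ as a sum over permutations, which shortens the
proof of (i) and extends it to $sl_n$. They too reach (v) through $F^{-1}$ and the Lie
algebra generators. Deguchi and Matsui \cite{DM} treat the $XXZ$ chain by its quantum group
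symmetry. Terras \cite{Te} uses Sklyanin's Functional Bethe Ansatz, for $XXX$ chains of any
spin. Martins and Zuparic \cite{MZ} prove the formulas by induction from twisted
recurrence relations. The most direct treatment of both chains known to us is Ovchinnikov's
\cite{Ov1,Ov2}. He writes the basis vectors as products of operators $B(\xi_i)$ acting on
the vacuum, and extracts the matrix elements from the commutation relations of
$A,B,C,D$.

The proof below replaces these computations by one observation. In the first site, $F$
is a lower triangular $2\times2$ block matrix. Hence the upper right block of $FXF^{-1}$
involves only the upper right block of $X$. For $X=B$ or $D$ that block is zero, and for
$X=C$ it is a multiple of the operator $D$ of the remaining sites. Since every site can be
placed first, these blocks determine $\wt C$ and show that $\wt D$ is diagonal. They also
show that $\wt B$ flips a single spin, with a coefficient that is read from the diagonal
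blocks. In the whole proof of Theorem \ref{main}, the only relations between the functions
$b$ and $c$ are those contained in (\ref{YB}).

Some ingredients are borrowed. Our definition of $F$ is the formula of \cite{ABFR} without
its tie-breaking rule, which is superfluous by an observation of McAteer and Wheeler
\cite[Lemma 2]{MW2}. The proof of (i) is thus a condensed form of a known argument. The
block recursions (\ref{blocks}) are standard and appear in \cite{MS,Te,MZ}. The combination
of symmetry and triangularity is the method of \cite{MS} for (iii), and a symmetry argument
is also used there to anticipate the twisted total spin. What we have not found elsewhere
is the use of Lemma \ref{corner} to read off the monodromy matrix itself. No result of these
papers is assumed.

The article follows the order of \cite{MS}. Section 2 fixes the notation for permutations of
the sites. Section 3 constructs the $F$-matrices and proves (i). Section 4 proves (ii),
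(iii) and (iv), with the companion statements of \cite{MS} and the difference equations.
Section 5 proves (v) and gives the twisted total spin and the operator $\wt A$.

\section{Drinfel'd twists and orderings of the sites}

This section collects standard facts on products of $R$-matrices, in a notation where the
order of the sites is a variable.

\subsection{The $R$-matrix of a permutation}

A {\em word} $w=w_1\dots w_n$ is an ordering of a set of sites, and $\bar w=w_n\dots w_1$ is
its reverse. An operator indexed by $w$ acts on the tensor product of the corresponding
spaces $V_i$. This space and its basis $\ket I$ depend only on the set of sites.

Let $w$ and $w'$ be orderings of the same set. Pass from $w$ to $w'$ by exchanges of
neighbours, assign the factor $R_{ij}$ to an exchange
$\dots ij\dots\to\dots ji\dots$, and multiply the factors from right to left. Call the result
$R_{w'\leftarrow w}$. Any two sequences of exchanges from $w$ to $w'$ are related by the
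Coxeter relations of the symmetric group. These leave the product unchanged, by (\ref{YB})
and because $R$-matrices on disjoint pairs of sites commute. So $R_{w'\leftarrow w}$ is well
defined, and
\begin{equation}
R_{w''\leftarrow w'}\,R_{w'\leftarrow w}=R_{w''\leftarrow w}.
\label{comp}
\end{equation}
The matrix $R^\sigma_{1\dots N}$ of Theorem \ref{main} is
$R_{\sigma(1)\dots\sigma(N)\leftarrow1\dots N}$.

\begin{defi}
A family of invertible matrices $F_w$ is {\em factorizing} if
$F_{w'}R_{w'\leftarrow w}=F_w$ for all $w,w'$. A family $X_w$ is {\em covariant} if
$R_{w'\leftarrow w}X_w=X_{w'}R_{w'\leftarrow w}$ for all $w,w'$.
\end{defi}

For a factorizing family $F_w$ and a covariant family $X_w$, the definitions give at once
\begin{equation}
\wt X:=F_wX_wF_w^{-1}\quad\text{does not depend on the ordering } w .
\label{sym}
\end{equation}

We write operators as $2\times2$ block matrices in a space $V_i$, with spin up first. The
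element $\bra IX\ket J$ then lies in the upper right block exactly when
$i\in J\setminus I$. We call $X$ {\em $w$-triangular} if it is lower triangular for the
lexicographic order of the basis defined by $w$. For $w=iv$ this means that the upper right
block of $X$ in $V_i$ vanishes and that both diagonal blocks are $v$-triangular. Products and
inverses of $w$-triangular matrices are $w$-triangular, and their diagonals multiply.

\subsection{The monodromy matrix}

Put $T_w(\lambda)=R_{0w_n}\cdots R_{0w_1}$, with entries $A_w,B_w,C_w,D_w$. By unitarity,
$T_w^{-1}=R_{w_10}\cdots R_{w_n0}$. As in \cite{MS}, we denote the upper and lower diagonal
entries of $T_w^{-1}$ by $A^\dagger_w$ and $D_w^\dagger$. The relation
$R_{ij}R_{0j}R_{0i}=R_{0i}R_{0j}R_{ij}$ shows that the entries of $T_w$ and $T_w^{-1}$ are
covariant. Since $R$ conserves the number of down spins, so do the diagonal entries, while
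$B_w$ increases this number by one and $C_w$ decreases it by one.

In $V_0$ we have
\[
R_{0i}=\blk{\diag(1,b_i)_{[i]}}{c_i\sigma_i^-}{c_i\sigma_i^+}{\diag(b_i,1)_{[i]}}{0}.
\]
So $T_{iv}=T_vR_{0i}$ and $T_{iv}^{-1}=R_{i0}T_v^{-1}$ give, at the spectral parameter
$\lambda$,
\begin{equation}
\begin{aligned}
B_{iv}&=\blk{b_iB_v}{0}{c_iA_v}{B_v}{i},&\qquad
C_{iv}&=\blk{C_v}{c_iD_v}{0}{b_iC_v}{i},\\[4pt]
D_{iv}&=\blk{b_iD_v}{0}{c_iC_v}{D_v}{i},&
A^\dagger_{iv}&=\blk{A_v^\dagger}{0}{*}{b(\xi_i,\lambda)A_v^\dagger}{i}.
\end{aligned}
\label{blocks}
\end{equation}
For the empty word, $T=1$. It follows that $D_w$ and $A_w^\dagger$ are $w$-triangular, with
diagonal entries
\begin{equation}
\bra ID_w(\lambda)\ket I=\prod_{j\notin I}b(\lambda,\xi_j),\qquad
\bra IA_w^\dagger(\lambda)\ket I=\prod_{i\in I}b(\xi_i,\lambda).
\label{diagD}
\end{equation}

\section{Factorizing $F$-matrices for the $XXX$ and $XXZ$ chains}

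We now define $F_w$ row by row, in a way that makes the factorization evident, and then
identify it with (\ref{MSdef}). Call a word {\em $I$-sorted} if the sites outside $I$ all
precede the sites in $I$.

\begin{defi}\label{defF}
The row $I$ of $F_w$ is $\bra IF_w=\bra IR_{u\leftarrow w}$, where $u$ is any $I$-sorted
ordering of the sites of $w$.
\end{defi}

The choice of $u$ does not matter. Indeed, two $I$-sorted words are connected by exchanges
of neighbours $i,j$ which are both in $I$ or both outside $I$, and for such a pair
$\bra IR_{ij}=\bra I$.

\begin{prop}\label{fact}
The matrices $F_w$ are factorizing and satisfy the two recursions
\begin{align}
F_{iv}&=F_v\bigl(e_i^{(11)}+e_i^{(22)}R_{iv\to vi}\bigr)
=\blk{F_v}{0}{F_vC_v(\xi_i)}{F_vD_v(\xi_i)}{i},\label{first}\\
F_{vi}&=F_v\bigl(e_i^{(22)}+e_i^{(11)}R_{vi\to iv}\bigr)=\blk{*}{*}{0}{F_v}{i},\label{last}
\end{align}
where, for $v=v_1\dots v_m$,
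\[
R_{iv\to vi}=R_{iv_m}\cdots R_{iv_1},\qquad R_{vi\to iv}=R_{v_1i}\cdots R_{v_mi}.
\]
Moreover $F_w$ conserves the number of down spins and is $w$-triangular, with
\begin{equation}
\bra IF_w\ket I=\prod_{\substack{i\in I,\ j\notin I\\ i\text{ before }j\text{ in }w}}b_{ij}.
\label{diagF}
\end{equation}
\end{prop}

\Proof
By (\ref{comp}),
\[
\bra IF_{w'}R_{w'\leftarrow w}=\bra IR_{u\leftarrow w'}R_{w'\leftarrow w}=\bra IF_w .
\]
To sort the word $iv$, leave $i$ in place if $i\notin I$, move it to the end if $i\in I$,
and then sort $v$. The move contributes $R_{iv\to vi}$, which is $T_v(\xi_i)$ with $V_i$ as
auxiliary space. This gives (\ref{first}). To sort $vi$, leave $i$ in place if $i\in I$,
move it to the front otherwise, and then sort $v$. This gives (\ref{last}).

Conservation of the number of down spins is inherited from $R$. Triangularity and
(\ref{diagF}) follow by induction from (\ref{first}) and (\ref{diagD}). By (\ref{H}) the
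diagonal entries are non-zero, so $F_w$ is invertible.
\QED

The recursion (\ref{first}) is (\ref{MSdef}), so Theorem \ref{main}(i) is proved.

\begin{rem}
The brackets in (\ref{first}) and (\ref{last}) are the two partial $F$-matrices of \cite{MS}.
Their cocycle relation follows by expanding $F_{ivj}$ in the two possible ways. Clearly $F$
depends only on the differences $\xi_i-\xi_j$. By (\ref{diagF}),
$\det F=\prod_{i<j}b_{ij}^{\,2^{N-2}}$; the exponent is omitted in \cite{MS}, which does not
affect invertibility.
\end{rem}

\begin{rem}\label{bar}
The spin reversal $\cC=\prod_i\sigma_i^x$ commutes with each $R_{ij}$. Hence
$\overline F_w=\cC F_w\cC$ is a second factorizing family, and $\overline F_{1\dots N}$ is
upper triangular.
\end{rem}

\section{Factorizing $F$-matrices and the Algebraic Bethe Ansatz}

In this section we apply (\ref{sym}) with a suitably chosen order of the sites. A tilde on an
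operator acting on the sites of a word $v$ denotes conjugation by $F_v$.

\subsection{Twisting the monodromy matrix}

The following lemma is the main tool.

\begin{lem}\label{corner}
Let $X_w$ be covariant. Let $i$ be any site, let $v$ be an ordering of the other sites, and
write
\[
X_{iv}=\blk{P}{Q}{*}{S}{i}.
\]
\begin{itemize}
\item[(a)] The upper right block of $\wt X$ in $V_i$ is $\wt Q\,\wt D_v(\xi_i)^{-1}$.
\item[(b)] If $Q=0$, the diagonal blocks of $\wt X$ in $V_i$ are $\wt P$ and
$\wt D_v(\xi_i)\,\wt S\,\wt D_v(\xi_i)^{-1}$.
\end{itemize}
\end{lem}

\Proof
By (\ref{sym}) we may compute $\wt X$ in the ordering $iv$. Then (\ref{first}) gives
\[
\wt X=\blk{1}{0}{*}{\wt D_v(\xi_i)}{i}\blk{\wt P}{\wt Q}{*}{\wt S}{i}
\blk{1}{0}{*}{\wt D_v(\xi_i)^{-1}}{i},
\]
and the starred entries do not contribute to the stated blocks.
\QED

\begin{prop}\label{propD}
We have
\begin{equation}
\wt D(\lambda)=\bigotimes_j\diag\bigl(b(\lambda,\xi_j),1\bigr)_{[j]},\qquad
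\wt{A^\dagger}(\lambda)=\bigotimes_j\diag\bigl(1,b(\xi_j,\lambda)\bigr)_{[j]}.
\label{D}
\end{equation}
\end{prop}

\Proof
Let $X$ be $D$ or $A^\dagger$. By (\ref{blocks}) and Lemma \ref{corner}(a), the upper right
block of $\wt X$ vanishes in every site. So $\bra I\wt X\ket J\neq0$ implies $J\subseteq I$.
It also implies $|I|=|J|$, hence $\wt X$ is diagonal. Since $F_w$ and $X_w$ are both
$w$-triangular, $\wt X$ has the same diagonal as $X_w$, which is (\ref{diagD}).
\QED

This proves Theorem \ref{main}(ii). As $\sigma_0^x\cC$ commutes with $T$, we have
$A=\cC D\cC$ and $D^\dagger=\cC A^\dagger\cC$. Conjugating (\ref{D}) by $\cC$ therefore gives
\[
\overline FA(\lambda)\overline F^{-1}=\bigotimes_j\diag\bigl(1,b(\lambda,\xi_j)\bigr)_{[j]},\qquad
\overline FD^\dagger(\lambda)\overline F^{-1}=\bigotimes_j\diag\bigl(b(\xi_j,\lambda),1\bigr)_{[j]}.
\]

We turn to scalar products. Let $\cT(\lambda)$ be any $2\times2$ matrix of operators, and put
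$\cT_i=\cT_i(\xi_i)$. Assume that $R_{ij}\cT_i\cT_j=\cT_j\cT_iR_{ij}$, and that there is a
pseudo-vacuum, that is, $\langle0|0\rangle=1$ and
\begin{equation}
\bra0\cT(\lambda)=\begin{pmatrix}a(\lambda)\bra0&0\\ *&d(\lambda)\bra0\end{pmatrix},\qquad
\cT(\lambda)\ket0=\begin{pmatrix}a(\lambda)\ket0&*\\0&d(\lambda)\ket0\end{pmatrix}.
\label{vac}
\end{equation}

\begin{prop}
The matrices $M_w=\bra0\cT_{w_1}\cdots\cT_{w_N}\ket0$ satisfy
\[
F_wM_wF_w^{-1}=\bigotimes_j\diag\bigl(a(\xi_j),d(\xi_j)\bigr)_{[j]} .
\]
\end{prop}

\Proof
The family $M_w$ is covariant, and (\ref{vac}) gives
\[
M_{iv}=\blk{a(\xi_i)M_v}{0}{*}{d(\xi_i)M_v}{i},\qquad
M_{vi}=\blk{a(\xi_i)M_v}{*}{0}{d(\xi_i)M_v}{i}.
\]
Placing $i$ first and using (\ref{first}), we see that $\wt M$ is block lower triangular in
$V_i$. Placing $i$ last and using (\ref{last}), we see that it is block upper triangular in
$V_i$. This holds for every $i$, so $\wt M$ is diagonal. The first recursion above shows that
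$M_w$ is $w$-triangular with the stated diagonal, and $\wt M$ has the same diagonal.
\QED

This is Theorem \ref{main}(iii).

\subsection{Inversion and crossing}

The results of this subsection are not needed in section 5.

\begin{prop}
For every word $w$ we have $F_w\,F_{\bar w}^{\,t}=\Delta^{-1}$.
\end{prop}

\Proof
Let $w'$ come from $w$ by an exchange $ij\to ji$. Then $F_w=F_{w'}R_{ij}$ and
$F_{\bar w'}=F_{\bar w}R_{ij}$. Since $R_{ij}^t=R_{ij}$, we get
$F_wF^{\,t}_{\bar w}=F_{w'}F^{\,t}_{\bar w'}$. The product is thus independent of $w$, and to
compute its row $I$ we may take $w$ to be $I$-sorted. Then $\bra IF_w=\bra I$. The word
$\bar w$ begins with the sites of $I$, so in its lexicographic order $\ket I$ is the last
basis vector with $|I|$ down spins. By Proposition \ref{fact},
\[
F_{\bar w}\ket I=\prod_{i\in I,\,j\notin I}b_{ij}\ \ket I .
\]
Transposing this equality gives the result.
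\QED

This is Theorem \ref{main}(iv). It also shows that $F_{N\dots1}$ is upper triangular. Since
$\Delta$ does not depend on $w$, the matrices $G_w=(F_{\bar w}^{\,t})^{-1}=\Delta F_w$ form
another factorizing family.

\begin{rem}
Changing all $\xi_i$ to $-\xi_i$ turns $R_{ij}$ into $R_{ji}$, and hence $R_{u\leftarrow w}$
into $R_{\bar u\leftarrow\bar w}$. Also, $\bar u$ is $I$-sorted exactly when $u$ is sorted for
the complement of $I$. So Definition \ref{defF} gives $F_{\bar w}(\xi)=\cC F_w(-\xi)\cC$. With
$F^\dagger(\xi)=F^{\,t}(-\xi)$, we obtain the other form of the inverse given in \cite{MS},
namely $F^{-1}=\cC F^\dagger\cC\Delta$.
\end{rem}

For completeness we include the difference equations, which are derived as in \cite{MS}. Put
$(\gamma,\lambda^s)=(\sigma_0^y,\lambda-\eta)$ for the $XXX$ chain and
$(\gamma,\lambda^s)=(\sigma_0^x,\lambda-\eta+i\pi)$ for the $XXZ$ chain. Let
$\rho(\lambda)=\prod_jb(\xi_j,\lambda)^{-1}$, and consider the partial $F$-matrices
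\[
F_{0,w}=e_0^{(11)}+e_0^{(22)}T_w,\qquad F_{w,0}=e_0^{(22)}+e_0^{(11)}T_w^{-1}.
\]

\begin{prop}
With $t_0$ the transposition in $V_0$,
\begin{align*}
\wt F_{0,w}(\lambda)\,\gamma\,\wt F_{0,w}^{\,t_0}(\lambda^s)\,\gamma
&=\diag\bigl(\rho(\lambda)\wt{A^\dagger}(\lambda),\ \wt D(\lambda)\bigr)_{[0]},\\
T_w^{t_0}(\lambda^{ss})\,F_{w,0}^{\,t_0}(\lambda)
&=F_{0,w}^{\,t_0}(\lambda^{ss})\,\diag\bigl(\rho(\lambda^s)/\rho(\lambda),\ 1\bigr)_{[0]}.
\end{align*}
\end{prop}

\Proof
From (\ref{R}) we have
$\gamma R_{0j}^{t_0}(\lambda^s,\xi_j)\gamma=b(\xi_j,\lambda)^{-1}R_{j0}(\xi_j,\lambda)$, and hence
\begin{equation}
\gamma\,T_w^{t_0}(\lambda^s)\,\gamma=\rho(\lambda)\,T_w^{-1}(\lambda).
\label{cross}
\end{equation}
Therefore
$\gamma F_{0,w}^{\,t_0}(\lambda^s)\gamma=e_0^{(22)}+\rho(\lambda)T_w^{-1}(\lambda)e_0^{(11)}$.
Multiplying on the left by $F_{0,w}(\lambda)$ gives $\diag(\rho A_w^\dagger,D_w)_{[0]}$, and
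conjugation by $F_w$ gives the first identity. Next, multiply (\ref{cross}) taken at
$\lambda^s$ by the $t_0$-transpose of (\ref{cross}). This yields
\[
T_w^{t_0}(\lambda^{ss})\,(T_w^{-1})^{t_0}(\lambda)=\rho(\lambda^s)/\rho(\lambda).
\]
So both sides of the second identity equal
$T_w^{t_0}(\lambda^{ss})e_0^{(22)}+\rho(\lambda^s)\rho(\lambda)^{-1}e_0^{(11)}$.
\QED

\section{The $F$-basis for the $XXX$ and $XXZ$ chains}

It remains to apply Lemma \ref{corner} to the other entries of the monodromy matrix.

\subsection{The operators $B$ and $C$}

\begin{prop}\label{propBC}
The operators $\wt B(\lambda)$ and $\wt C(\lambda)$ are given by (\ref{B}) and (\ref{C}).
\end{prop}

\Proof
By (\ref{blocks}), Lemma \ref{corner}(a) and (\ref{D}), the upper right block of $\wt C$ in any
site $i$ is
\[
c_i\,\wt D_v(\lambda)\,\wt D_v(\xi_i)^{-1}=c_i\bigotimes_{j\ne i}\diag\bigl(b_j\,b_{ij}^{-1},1\bigr)_{[j]}.
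\]
If $\bra I\wt C\ket J\ne0$, then $|J|=|I|+1$, so there is a site $i\in J\setminus I$ and the
element lies in one of these blocks. The block is diagonal, so $J=I\cup\{i\}$, and the element
has the value stated in (\ref{C}).

The upper right block of $\wt B$ vanishes in every site. If $\bra I\wt B\ket J\ne0$, then
$J\subseteq I$ and $|I|=|J|+1$, so $I=J\cup\{i\}$ for some $i$. Take a site $j\neq i$, and let
$v$ order the sites other than $j$. By (\ref{blocks}) and Lemma \ref{corner}(b), the diagonal
blocks of $\wt B$ in $V_j$ are
\[
b_j\,\wt B_v\qquad\text{and}\qquad \wt D_v(\xi_j)\,\wt B_v\,\wt D_v(\xi_j)^{-1}.
\]
By (\ref{D}), turning the spin $i$ down divides the eigenvalue of $\wt D_v(\xi_j)$ by $b_{ji}$.
So our element equals the corresponding element for the chain without the site $j$, multiplied
by $b_j$ if $j\notin J$ and by $b_{ji}^{-1}$ if $j\in J$. Remove in this way all the sites
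$j\ne i$. What remains is the one-site operator $c_i\sigma_i^-$, which gives (\ref{B}).
\QED

The proof of Theorem \ref{main} is complete.

\begin{rem}
The lower left blocks in (\ref{blocks}) and (\ref{first}) were never used. To check (\ref{C}) in
a fixed ordering one does need the lower left block of $F$, and already for $N=2$ one meets the
identity $c_2=c_1b_2\,c(\xi_1,\xi_2)/b_{12}+c_2b_1/b_{21}$. The freedom to place any site first is
what makes such verifications unnecessary.
\end{rem}

\begin{rem}
By (\ref{first}),
\[
F_{iv}F_v^{-1}=\blk{1}{0}{\wt C_v(\xi_i)}{\wt D_v(\xi_i)}{i}.
\]
So (\ref{C}) and (\ref{D}) also express $F$ as a product of $N-1$ explicit factors.
\end{rem}

\subsection{The operator $A$ and the total spin}

For both chains, the first column of $TT^{-1}=1$ gives $(A-BD^{-1}C)A^\dagger=1$ at generic
$\lambda$. Hence, by (\ref{D}),
\begin{equation}
\wt A(\lambda)=\bigotimes_j\diag\bigl(1,\ b(\xi_j,\lambda)^{-1}\bigr)_{[j]}
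+\wt B(\lambda)\,\wt D(\lambda)^{-1}\,\wt C(\lambda),
\end{equation}
where every term on the right is now known. For the $XXX$ chain we also recover the expression
of \cite{MS}. Put $S^\alpha=\sum_i\sigma_i^\alpha$.

\begin{prop}
For the $XXX$ chain, $\wt S^z=S^z$,
\[
\wt S^+=\sum_i\sigma_i^+\bigotimes_{j\ne i}\diag\bigl(b_{ij}^{-1},1\bigr)_{[j]},\qquad
\wt S^-=\sum_i\sigma_i^-\bigotimes_{j\ne i}\diag\bigl(1,b_{ji}^{-1}\bigr)_{[j]},
\]
and
\begin{align*}
\wt A(\lambda)=\wt D(\lambda)
&+\sum_ic_i\,\sigma_i^z\bigotimes_{k\ne i}\diag\bigl(b_k\,b_{ik}^{-1},\ b_{ki}^{-1}\bigr)_{[k]}\\
&+\sum_{i\ne j}\frac{c_ic_j}{b_{ij}}\,\sigma_i^+\sigma_j^-
\bigotimes_{k\ne i,j}\diag\bigl(b_k\,b_{ik}^{-1},\ b_{kj}^{-1}\bigr)_{[k]} .
\end{align*}
\end{prop}

\Proof
The matrix $F$ conserves the number of down spins, so $\wt S^z=S^z$. In the rational case
$b+c=1$, so $R$ is a linear combination of the identity and the permutation, and commutes with
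the total spin. Thus $S^\pm$ are covariant, and
\[
S^+_{iv}=\blk{S_v^+}{1}{0}{S_v^+}{i},\qquad S^-_{iv}=\blk{S_v^-}{0}{1}{S_v^-}{i}.
\]
The proof of Proposition \ref{propBC} applies to $S^+$ and $S^-$, with $c_i$, $b_j$ and
$\wt D_v(\lambda)$ replaced by $1$. This gives $\wt S^\pm$.

The upper right entry of $[\sigma_0^++S^+,T]=0$ reads $A=D+[S^+,B]$. Consider the commutator of
the term $i$ of $\wt S^+$ with the term $j$ of $\wt B$. For $i=j$ we get the first sum, since
$[\sigma^+,\sigma^-]=\sigma^z$. For $i\ne j$, both products have the factors displayed in the
second sum at the sites $k\ne i,j$. At the sites $i$ and $j$ they give
$c_jb_{ij}^{-1}\sigma_i^+\sigma_j^-$ and $b_ic_jb_{ij}^{-1}\sigma_i^+\sigma_j^-$ respectively.
Their difference is as stated, because $1-b_i=c_i$.
\QED

\begin{rem}
As $\eta\to0$, the diagonal factors in (\ref{B}) and (\ref{C}) tend to $1$. For the $XXX$ chain,
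$\eta^{-1}\wt B$ and $\eta^{-1}\wt C$ then tend to the Gaudin operators
$\sum_i\sigma_i^\mp/(\lambda-\xi_i)$ \cite{Ga}. This is the description of the chain as a
diagonally dressed Gaudin model found in \cite{MS}.
\end{rem}

\end{document}
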